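\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[The Lefschetz properties of powers of forms]{The Lefschetz properties of complete intersections generated by powers of forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Stanley, powers of independent linear forms define an algebra with the strong Lefschetz property in characteristic zero. We replace the linear forms by forms of arbitrary degrees that meet transversally. The strong Lefschetz property then holds as soon as one exponent is large, whatever the others are. If all but two of the forms define an integral curve, then the weak Lefschetz property holds as soon as the remaining two exponents are large. Both results apply to a general basis of every equigenerated artinian complete intersection.

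The proofs localise a determinant at the points of a non-reduced scheme. They also give an extension theorem for Lefschetz algebras under non-linear substitutions, and a theorem for normal crossings with arbitrary multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic zero, let $R=K[x_0,\ldots,x_n]$, and let $A$ be an artinian graded quotient of $R$. A linear form $\ell$ is a \emph{strong Lefschetz element} of $A$ if every map $\times\ell^k\colon[A]_i\to[A]_{i+k}$ has maximal rank. When such a form exists, $A$ has the \emph{strong Lefschetz property}. The \emph{weak Lefschetz property} asks the same for $k=1$ only. The subject began with the following result.

\begin{theorem}[\cite{St,Wa,RRR}]\label{thm:stanley}
The algebra $R/(x_0^{a_0},\ldots,x_n^{a_n})$ has the strong Lefschetz property for all positive exponents $a_0,\ldots,a_n$.
\end{theorem}

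One can ask whether the hypothesis on the field is needed, and whether the generators must be monomials. The first question was taken up by Cook~\cite{Co}. It is now answered for the strong property \cite{LN,Ni} and for the weak property \cite{KMRR}. The second question is the conjecture, going back to~\cite{RRR}, that every artinian complete intersection has the Lefschetz properties in characteristic zero. It is open.

The weak property is known in at most three variables~\cite{HMNW}. It is also known when one degree is about as large as the sum of the others \cite{Wa2,MM}. For generators of a common degree $d$, Boij, Migliore, Mir\'o-Roig and Nagel~\cite{BMMN} recently obtained injectivity up to degree $(3d-1)/2$. The strong property is open already in three variables. It holds for towers of monic extensions~\cite{HP}, and it passes to a free extension from the fibre and a base generated by \emph{linear} forms~\cite{HW}. It is also known for special families defined by products of linear forms \cite{JMMW,HWW}, by symmetric polynomials~\cite{HIW}, or by a binomial dual generator \cite{DM,Sh}.

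Our aim is to replace the variables in Theorem~\ref{thm:stanley} by forms of any degrees. Call $q_1,\ldots,q_n\in R$ \emph{transversal} if they define a finite reduced subscheme of $\PP^n$ over the algebraic closure of $K$. We show that if $q_0,\ldots,q_n$ is a regular sequence and $q_1,\ldots,q_n$ are transversal, then
\[
 R/(q_0^{a_0},q_1^{a_1},\ldots,q_n^{a_n})
\]
has the strong Lefschetz property for all $a_1,\ldots,a_n$ and all but finitely many $a_0$. This is a special case of Theorem~\ref{thm:strong}. There the powers $q_i^{a_i}$ may be replaced by the result of substituting the $q_i$ into any complete intersection with the strong Lefschetz property, or by normal crossings divisors with arbitrary multiplicities. Theorem~\ref{thm:weak} gives the weak property when two exponents are large. It includes the case of two equal degrees, which \cite{Wa2,MM} do not reach.

These algebras need not contain a base generated by linear forms, so the extension theorems of \cite{HP,HW} do not apply. We do not prove the conjecture, and we give no bound for the large exponents. Removing the transversality hypothesis would prove the conjecture in full (Proposition~\ref{pro:converse}).

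In Section~\ref{sec:est} we express the Lefschetz properties through bilinear forms on a finite scheme. Section~\ref{sec:bound} contains the main argument, which shows that such a form degenerates for only finitely many exponents if certain local forms are non-degenerate. In Section~\ref{sec:local} we identify these local forms. Section~\ref{sec:presence} treats one and two large exponents, and Section~\ref{sec:conc} collects the results.

\section{Establishing the Lefschetz properties}\label{sec:est}

Each Lefschetz property says that certain polynomials in the coefficients of $\ell$ are non-zero. It is therefore unaffected by extending an infinite field. All our data are defined over a finitely generated field, so from now on we assume $K=\CC$.

An artinian complete intersection $A$ of socle degree $t$ is Gorenstein. Hence $\ell$ is a strong Lefschetz element if and only if $\times\ell^{t-2i}\colon[A]_i\to[A]_{t-i}$ is bijective for $0\le i\le t/2$. Likewise, $\ell$ is a weak Lefschetz element if and only if $[A/(\ell)]_{\lfloor t/2\rfloor+1}=0$.

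\subsection{Forms on a finite scheme}

Let $f_1,\ldots,f_n$ be a homogeneous regular sequence. Set
\[
 \Gamma=R/(f_1,\ldots,f_n),\qquad \sigma=\sum_{i=1}^n(\deg f_i-1),
\]
and let $X\subset\PP^n$ be the set of common zeros of the $f_i$. Choose coordinates so that $x_0$ vanishes at no point of $X$, and put
\[
 \cO=\Gamma/(x_0-1)=\bigoplus_{p\in X}\cO_p ,
\]
where the $\cO_p$ are the local factors. We use the same letter for a form and its image in $\cO$. As $x_0$ is a non-zerodivisor on $\Gamma$, the space $[\Gamma]_i$ maps isomorphically onto a subspace $V_i$ of $\cO$.

The $V_i$ form an increasing filtration with associated graded ring $\Gamma/(x_0)$, which is Gorenstein of socle degree $\sigma$. In particular $V_i=\cO$ for $i\ge\sigma$. Fix a functional $\rho\colon\cO\to\CC$ with kernel $V_{\sigma-1}$. The pairing $\rho(bb')$ is perfect, because the associated graded pairing is perfect. Moreover,
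\begin{equation}\label{eq:perp}
 V_i^\perp=V_{\sigma-1-i}.
\end{equation}
Indeed, these spaces are orthogonal, and $V_i$ and $V_{\sigma-1-i}$ have complementary dimensions. This is the duality behind the Cayley--Bacharach theorem; see~\cite{EGH}. It gives the following relative of the Hessian criterion of Maeno and Watanabe~\cite{MW}.

\begin{lemma}\label{lem:form}
Let $g$ be a form of degree $d\ge1$ with no zero on $X$, and let $t=\sigma+d-1$ be the socle degree of $A=\Gamma/(g)$. Let $0\le i<d$, and let $w$ be a form of degree $t-2i$. Then $\times w\colon[A]_i\to[A]_{t-i}$ is bijective if and only if the bilinear form
\[
 (b,b')\longmapsto\rho(bb'w/g)
\]
is non-degenerate on $V_i$.
\end{lemma}

\begin{proof}
Since $i<d$, we have $[A]_i=V_i$. An element $b\in V_i$ is killed by $w$ in $A$ exactly when $wb\in gV_{t-i-d}$. Now $t-i-d=\sigma-1-i$ and $g$ is a unit of $\cO$. By~\eqref{eq:perp}, the condition says that $bw/g\in V_i^\perp$. So the kernel of the map is the radical of the form. The source and target have the same dimension.
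\end{proof}

\subsection{Truncations of Lefschetz algebras}

Let $B$ be a standard graded artinian Gorenstein algebra. We write $\int$ for a non-zero functional on $B$ that vanishes outside the socle degree. For $\tau\in[B]_1$, set
\[
 \beta_\tau(b,b')=\int bb'\exp(\tau).
\]

A \emph{Lefschetz product} is an algebra $B=B^{(1)}\otimes\cdots\otimes B^{(m)}$ in which each factor is a standard graded artinian complete intersection with the strong Lefschetz property. We call $\tau=\tau_1+\cdots+\tau_m\in[B]_1$ \emph{good} if each $\tau_\nu$ is a strong Lefschetz element of $B^{(\nu)}$. The good elements form a non-empty Zariski open set, stable under non-zero scalars.

For $\alpha\in\NN_0^m$, let $B_\alpha=\bigotimes_\nu[B^{(\nu)}]_{\alpha_\nu}$. A \emph{truncation} of $B$ is a subspace $\bigoplus_{\alpha\in D}B_\alpha$, where $D\subset\NN_0^m$ is closed under decreasing coordinates. We allow $D$ to be empty.

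\begin{lemma}\label{lem:trunc}
Let $B$ be a Lefschetz product and let $\tau$ be good. Then $\beta_\tau$ is non-degenerate on every truncation of $B$.
\end{lemma}

\begin{proof}
First let $m=1$, and let $s$ be the socle degree. For $0\le r\le s/2$, let $P_r\subset[B]_r$ be the kernel of $\tau^{s-2r+1}$. The Lefschetz decomposition reads
\[
 B=\bigoplus_r\ \bigoplus_{a=0}^{s-2r}\tau^aP_r .
\]
For $b\in P_r$ and $b'\in P_{r'}$ we have
\[
 \beta_\tau(\tau^ab,\tau^cb')=\frac{1}{(s-r-r'-a-c)!}\int bb'\tau^{s-r-r'},
\]
where the reciprocal factorial of a negative integer is zero. The integral vanishes if $r<r'$, since then $s-r-r'\ge s-2r'+1$. The same computation shows that $P_r$ is an orthogonal summand of $[B]_r$ for the non-degenerate form $\int bb'\tau^{s-2r}$. So this form is non-degenerate on $P_r$.

It follows that $\beta_\tau$ on $[B]_{\le j}$ is an orthogonal sum of tensor products of non-degenerate forms with matrices
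\[
 \left(\frac{1}{(L-a-c)!}\right)_{0\le a,c\le k},\qquad L=s-2r,\quad k=\min\{L,j-r\}.
\]
After row $a$ is multiplied by $(L-a)!$, the entry in column $c$ is a monic polynomial of degree $c$ evaluated at $L-a$. The determinant is thus a non-zero multiple of a Vandermonde determinant. This settles the case $m=1$.

In general $\beta_\tau$ is, up to a scalar, the tensor product of the $\beta_{\tau_\nu}$. Let $C^{(\nu)}_j$ be the orthogonal complement of $[B^{(\nu)}]_{\le j-1}$ in $[B^{(\nu)}]_{\le j}$. By the first case, these spaces are non-degenerate and mutually orthogonal, and $[B^{(\nu)}]_{\le j}=\bigoplus_{i\le j}C^{(\nu)}_i$. As $D$ is closed under decreasing coordinates,
\[
 \bigoplus_{\alpha\in D}B_\alpha=\bigoplus_{\alpha\in D}\ \bigotimes_\nu C^{(\nu)}_{\alpha_\nu}.
\]
The right side is an orthogonal sum of non-degenerate spaces.
\end{proof}

\section{Bounding failure of the Lefschetz properties}\label{sec:bound}

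Keep the notation $\cO$, $X$ and $\rho$. In this section we assume that each $\cO_p$ has been identified with a standard graded algebra. It is Gorenstein, say of socle degree $s_p$. The restriction $\rho_p$ of $\rho$ to $\cO_p$ does not vanish on the socle. We write $b_p$ for the component of $b\in\cO$ in $\cO_p$, and $b(p)\in\CC$ for its value at $p$.

\subsection{Leading spaces}

Let $M$ be the nilradical of $\cO$. For a subspace $V\subset\cO$, put
\[
 \gr_rV=(V\cap M^r)/(V\cap M^{r+1})\ \subset\ \bigoplus_{p\in X}[\cO_p]_r ,
\]
and $\gr V=\bigoplus_r\gr_rV$. Fix an ordering $p_1,\ldots,p_\gamma$ of $X$. The \emph{leading space} $T_p(V)\subset\cO_p$ consists of the components at $p$ of those elements of $\gr V$ whose components at all earlier points are zero. It is a graded subspace, and the dimensions of the leading spaces add up to $\dim V$.

The order of the two steps matters. We first take initial forms at all points at once, and only then eliminate the points one at a time. In the opposite order, one would have to solve an interpolation problem for non-reduced points.

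\subsection{Bounding failure}

For a unit $v\in\cO$, let $\tau_p(v)\in[\cO_p]_1$ be the degree one component of $v_p/v(p)$. We say that $v$ is \emph{separating} if
\[
 \prod_{p\in X}|v(p)|^{m_p}\ne1
 \qquad\text{for all non-zero $m\in\ZZ^X$ with }\sum_pm_p=0 .
\]

\begin{proposition}\label{pro:main}
Let $V\subset\cO$ be a subspace, and let $u$ and $v$ be units of $\cO$. Suppose that $v$ is separating, and that $\beta_{\tau_p(v)}$ is non-degenerate on $T_p(V)$ for every $p\in X$. Then the form
\[
 (b,b')\longmapsto\rho(bb'uv^N)
\]
is non-degenerate on $V$ for all sufficiently large $N$.
\end{proposition}

\begin{proof}
Write $\beta_p=\beta_{\tau_p(v)}$. Choose a basis of each $\gr_rV$ in echelon form with respect to the ordering of $X$, and lift these bases to $V$. We obtain a basis $b_1,\ldots,b_\mu$ of $V$ and integers $r_j$ and $l_j$ such that:
\begin{enumerate}
 \item $b_j\in M^{r_j}$, with initial form $\bar b_j\in\gr_{r_j}V$;
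 \item the component of $\bar b_j$ at $p_l$ is zero for $l<l_j$;
 \item the components at $p_l$ of the $\bar b_j$ with $l_j=l$ form a basis of $T_{p_l}(V)$.
\end{enumerate}

Let $\lambda_p=\log(v_p/v(p))$. This element is nilpotent, its degree one component is $\tau_p(v)$, and $v_p^N=v(p)^N\exp(N\lambda_p)$. Define polynomials
\[
 h^p_{jk}(N)=\rho_p\bigl(b_{j,p}\,b_{k,p}\,u_p\exp(N\lambda_p)\bigr),
 \qquad
 \Delta(z,N)=\det\Bigl(\sum_{p\in X}z_p\,h^p_{jk}(N)\Bigr)_{j,k},
\]
where the $z_p$ are indeterminates. The determinant of the form in the statement is the value of $\Delta$ at $z_p=v(p)^N$.

We claim that $\Delta$ is not the zero polynomial. Set $c=s_p-r_j-r_k$. The product $b_{j,p}b_{k,p}u_p\lambda_p^a$ vanishes for $a>c$. If $c\ge0$, then for $a=c$ it equals the socle element $u(p)\,\bar b_{j,p}\,\bar b_{k,p}\,\tau_p(v)^c$. Hence
\[
 \lim_{N\to\infty}N^{r_j+r_k-s_p}\,h^p_{jk}(N)=\kappa_p\,\beta_p(\bar b_{j,p},\bar b_{k,p}),
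\]
where $\kappa_p\ne0$ depends only on $p$. When $c<0$, both sides are zero. Substitute $z_p=N^{-s_p}w_p$, and multiply row $j$ and column $j$ by $N^{r_j}$. As $N\to\infty$, the matrix tends to
\[
 G(w)=\Bigl(\sum_{p\in X}w_p\,\kappa_p\,\beta_p(\bar b_{j,p},\bar b_{k,p})\Bigr)_{j,k}.
\]
Now put $w_{p_l}=\varepsilon^{2l}$, and multiply row $j$ and column $j$ by $\varepsilon^{-l_j}$. By (2), the point $p_l$ contributes to the entry $(j,k)$ only if $l\ge\max\{l_j,l_k\}$, and it does so with the factor $\varepsilon^{2l-l_j-l_k}$. As $\varepsilon\to0$, only the terms with $l=l_j=l_k$ survive. By (3), the limit is block diagonal, and its blocks are matrices of $\kappa_p\beta_p$ on $T_p(V)$. These are invertible. Thus $\det G(w)$ is not identically zero, and the claim follows.

The polynomial $\Delta$ is homogeneous of degree $\mu$ in $z$. Write $\Delta=\sum_m\Delta_m(N)z^m$. The determinant we seek is
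\[
 \sum_m\Delta_m(N)\Bigl(\prod_pv(p)^{m_p}\Bigr)^N .
\]
Since $v$ is separating, the bases of these exponentials have pairwise distinct absolute values. Among the terms with $\Delta_m\ne0$, the one whose base has the largest absolute value dominates the others as $N\to\infty$. So the sum is non-zero for all large $N$.
\end{proof}

\section{Leading spaces of complete intersections}\label{sec:local}

To combine Lemma~\ref{lem:trunc} with Proposition~\ref{pro:main}, we need the leading spaces of the $V_i$ to be truncations. We verify this in two situations.

\subsection{Substitutions}

Let $B=\CC[y_1,\ldots,y_n]/J$ be a Lefschetz product. Thus the variables are divided into blocks, one for each factor $B^{(\nu)}$, and $J$ is generated by $n$ forms, each in the variables of one block. Forms $q_1,\ldots,q_n$ are \emph{adapted} to $B$ if the $q_i$ belonging to block $\nu$ have a common degree $e_\nu$. In that case, let $J(q)\subset R$ be the homogeneous ideal obtained by substituting $q_i$ for $y_i$.

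For example, let each block be a single variable. Then $B=\CC[y]/(y_1^{a_1},\ldots,y_n^{a_n})$, all forms are adapted, and $J(q)=(q_1^{a_1},\ldots,q_n^{a_n})$.

Suppose that the $q_i$ are transversal, with common zero set $X$. Then $J(q)$ is a complete intersection with the same zero set. The functions $q_i/x_0^{\deg q_i}$ are local coordinates at each $p\in X$, and they identify $\cO_p$ with $B$.

\begin{lemma}\label{lem:subst}
Let $q_1,\ldots,q_n$ be transversal and adapted to the Lefschetz product $B$, and let $\Gamma=R/J(q)$. Then $T_p(V_i)$ is a truncation of $B$ for all $i$ and all $p\in X$.
\end{lemma}

\begin{proof}
Let $W_j\subset\CC^X$ be the space of values of the forms of degree $j$, and write $\alpha\cdot e=\sum_\nu\alpha_\nu e_\nu$. Take $\varphi\in B_\alpha$ and a form $c$ of degree $i-\alpha\cdot e$. Then $\varphi(q)c$ lies in $V_i\cap M^{|\alpha|}$, and its class in $M^{|\alpha|}/M^{|\alpha|+1}$ has component $c(p)\varphi$ at $p$. Therefore
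\begin{equation}\label{eq:gr1}
 \gr V_i\supset\bigoplus_\alpha B_\alpha\otimes W_{i-\alpha\cdot e}.
\end{equation}

The ideal $(q_1,\ldots,q_n)$ is the ideal of $X$, so $j\mapsto\dim W_j$ is the Hilbert function of $R/(q_1,\ldots,q_n)$. Writing $H$ for Hilbert series, the product formula for complete intersections gives
\[
 H_\Gamma(z)=H_{R/(q_1,\ldots,q_n)}(z)\prod_\nu H_{B^{(\nu)}}(z^{e_\nu}).
\]
So the two sides of~\eqref{eq:gr1} have the same dimension, and they are equal.

Let $j(p)$ be the least $j$ such that some element of $W_j$ vanishes at the points before $p$ but not at $p$. Since $W_j\subset W_{j+1}$, we obtain
\[
 T_p(V_i)=\bigoplus_{\alpha\cdot e\,\le\, i-j(p)}B_\alpha ,
\]
which is a truncation.
\end{proof}

\subsection{Normal crossings}

We say that $f_1,\ldots,f_n$ have \emph{normal crossings} if, over the algebraic closure, there are factorisations
\[
 f_k=\prod_jq_{kj}^{a_{kj}},\qquad a_{kj}\ge1,
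\]
such that the $n$ products $\prod_jq_{kj}$ are transversal. At a point $p\in X$, exactly one factor $q_{kj}$ of each $f_k$ vanishes. Let $y_k$ be its dehomogenisation, and let $a_k(p)$ be its exponent. Then
\[
 \cO_p=\CC[y_1,\ldots,y_n]/(y_1^{a_1(p)},\ldots,y_n^{a_n(p)}).
\]
This is a Lefschetz product with one variable in each block. It now varies with $p$.

\begin{lemma}\label{lem:nc}
If $f_1,\ldots,f_n$ have normal crossings, then $T_p(V_i)$ is a truncation of $\cO_p$ for all $i$ and all $p\in X$.
\end{lemma}

\begin{proof}
For an integer $a\ge0$, set
\[
 F_{k,a}=\prod_jq_{kj}^{\min\{a_{kj},a\}},\qquad
 Q_{k,a}=\prod_{j\,:\,a_{kj}>a}q_{kj},
\]
so that $F_{k,a+1}=F_{k,a}Q_{k,a}$. Let $\alpha$ range over the vectors with $0\le\alpha_k<\max_ja_{kj}$, and put $F_\alpha=\prod_kF_{k,\alpha_k}$. The forms $Q_{1,\alpha_1},\ldots,Q_{n,\alpha_n}$ are transversal, and they generate the ideal of
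\[
 X_\alpha=\{p\in X:\alpha_k<a_k(p)\text{ for all }k\}.
\]

If $p\notin X_\alpha$, then $F_\alpha$ is zero in $\cO_p$. If $p\in X_\alpha$, then $F_\alpha$ has initial form $\epsilon_\alpha(p)y^\alpha$ in $\cO_p$, with $\epsilon_\alpha(p)\ne0$. Let $E_\alpha\subset\CC^{X_\alpha}$ consist of the functions $p\mapsto\epsilon_\alpha(p)c(p)$, where $c$ is a form of degree $i-\deg F_\alpha$. The elements $F_\alpha c$ of $V_i$ show that
\begin{equation}\label{eq:gr2}
 \gr V_i\supset\bigoplus_\alpha y^\alpha E_\alpha .
\end{equation}
Multiply the telescoping identities
\[
 1-z^{\deg f_k}=\sum_az^{\deg F_{k,a}}\bigl(1-z^{\deg Q_{k,a}}\bigr),\qquad k=1,\ldots,n,
\]
and divide by $(1-z)^{n+1}$. The coefficient of $z^i$ gives $\dim V_i=\sum_\alpha\dim E_\alpha$, so~\eqref{eq:gr2} is an equality.

Thus $T_p(V_i)$ is spanned by monomials. It contains $y^\alpha\ne0$ exactly when some form $c$ of degree $i-\deg F_\alpha$ vanishes at the points of $X_\alpha$ before $p$, but not at $p$.

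Suppose that $c$ is such a form and that $\alpha_k\ge1$. Let $\alpha'$ be obtained by lowering $\alpha_k$ by one, and consider
\[
 c'=c\cdot\frac{Q_{k,\alpha_k-1}}{Q_{k,\alpha_k}}\cdot x_0^{\deg Q_{k,\alpha_k}} .
\]
This is a form of degree $i-\deg F_{\alpha'}$. The middle factor vanishes on $X_{\alpha'}\setminus X_\alpha$ and at no point of $X_\alpha$. So $c'$ vanishes at the points of $X_{\alpha'}$ before $p$, but not at $p$. Hence $y^{\alpha'}\in T_p(V_i)$, as required.
\end{proof}

\section{The presence of the Lefschetz properties}\label{sec:presence}

It remains to choose the linear form so that the hypotheses of Proposition~\ref{pro:main} hold. Note that $\tau_p(v)$ is the image in $[\cO_p]_1$ of the logarithmic differential of $v$ at $p$.

\subsection{One large exponent}

\begin{proposition}\label{pro:one}
Suppose that each $\cO_p$ is a Lefschetz product, and that each $T_p(V_i)$ is a truncation. Let $g$ and $h$ be forms with no zero on $X$, where $\deg h\ge1$. Then $\Gamma/(gh^N)$ has the strong Lefschetz property for all sufficiently large $N$.
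\end{proposition}

\begin{proof}
Let $e=\deg h$. For a linear form $\ell$ with no zero on $X$, put $v=\ell^e/h$.

Fix $p\in X$. As $\ell$ varies, $d\ell/\ell$ takes every value in the cotangent space of the chart $x_0=1$ at $p$. So $\tau_p(v)$ takes every value in $[\cO_p]_1$. Hence all the $\tau_p(v)$ are good for $\ell$ in a non-empty Zariski open set.

For non-zero $m\in\ZZ^X$, the function $\ell\mapsto\sum_pm_p\log|\ell(p)|$ is real analytic on the connected complement of the hyperplanes $\ell(p)=0$. These hyperplanes are distinct, so the function is unbounded near one of them and is not constant. Its level sets thus have measure zero. There are countably many $m$, so $v$ is separating for almost all $\ell$. Fix an $\ell$ for which $v$ is separating and all the $\tau_p(v)$ are good.

Let $d=\deg g+Ne$ and $t=\sigma+d-1$, and assume $d\ge\sigma$. Every $i\le t/2$ then satisfies $i<d$. In $\cO$ we have
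\[
 \frac{\ell^{t-2i}}{gh^N}=u_iv^N,\qquad\text{where}\quad u_i=\frac{\ell^{\sigma+\deg g-1-2i}}{g}
\]
is a unit that does not depend on $N$. By Lemma~\ref{lem:form}, we must show that $\rho(bb'u_iv^N)$ is non-degenerate on $V_i$ for $0\le i\le t/2$. If $i\ge\sigma$, then $V_i=\cO$ and this is clear. For each of the finitely many $i<\sigma$, it holds for all large $N$ by Lemma~\ref{lem:trunc} and Proposition~\ref{pro:main}.
\end{proof}

\subsection{Two large exponents}

Let $n\ge2$. Let $B=\CC[y_1,\ldots,y_{n-1}]/J$ be a Lefschetz product, and let $q_1,\ldots,q_{n-1}\in R$ be adapted forms that define an integral curve $C\subset\PP^n$. We may assume that $x_0$ does not vanish identically on $C$.

On a general hyperplane $H$, the $q_i$ restrict to transversal forms with zero set $X=C\cap H$. So Lemmas~\ref{lem:form} and~\ref{lem:subst} apply on $H$, with $\cO_p=B$. This time the unit $v$ is fixed and the points move.

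\begin{lemma}\label{lem:hyperplane}
Let $v$ be a rational function on $\PP^n$ that restricts to a non-constant rational function on $C$. Then, for almost all hyperplanes $H$, the restriction of $v$ to $H$ defines a separating unit of $\cO$, and all the $\tau_p(v)$ are good.
\end{lemma}

\begin{proof}
At a general point $p\in C$, the differential of $v$ is non-zero on the tangent line $T_pC$. The hyperplanes through $p$ that are transversal to $C$ realise all complements of $T_pC$ in $T_p\PP^n$. Each complement is identified with $T_p\PP^n/T_pC$, on which the $dq_i$ give coordinates. As the complement varies, $dv/v$ therefore induces every functional on this quotient.

It follows that $\tau_p(v)$ is good on a non-empty Zariski open subset of the variety of pairs $(p,H)$ with $p\in C\cap H$. This variety is irreducible of dimension $n$. Hence, for general $H$, all the $\tau_p(v)$ are good.

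Near a general hyperplane, the points $p_1(H),\ldots,p_\gamma(H)$ of $C\cap H$ depend holomorphically on $H$. Let $m\in\ZZ^\gamma$ be non-zero with sum zero. It suffices to show that the real analytic function $\sum_jm_j\log|v(p_j(H))|$ is not identically zero. If it is, then
\[
 \sum_jm_j\,d\log v(p_j(H))=0 .
\]
This identity persists under analytic continuation. The monodromy group of the hyperplane sections of an integral complex curve is the full symmetric group \cite[Chapter~III, \S1]{ACGH}.

Choose $j$ and $k$ with $m_j\ne m_k$. Apply the transposition of $j$ and $k$, and subtract the two identities. We find that $v(p_j(H))/v(p_k(H))$ is constant. The triples $(p,p',H)$ with $p\ne p'$ in $C\cap H$ form an irreducible variety of dimension $n$ that dominates $C\times C$. So the pairs $(p_j(H),p_k(H))$ are Zariski dense in $C\times C$. This makes $v$ constant on $C$, a contradiction.
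\end{proof}

\begin{proposition}\label{pro:two}
Let $h_1$ and $h_2$ be forms of positive degree with no common zero on $C$. Then $A=R/(J(q),h_1^a,h_2^b)$ has the weak Lefschetz property whenever both $a$ and $b$ are sufficiently large.
\end{proposition}

\begin{proof}
Set $e_1=\deg h_1$ and $e_2=\deg h_2$. By symmetry, it is enough to treat the pairs $(a,b)$ for which
\[
 \delta=be_2-ae_1\ge0 .
\]
The function $v=h_2^{e_1}/h_1^{e_2}$ has both a zero and a pole on $C$. Choose a hyperplane $H=\{\ell=0\}$ as in Lemma~\ref{lem:hyperplane}, such that $x_0h_1h_2$ has no zero on $C\cap H$. Put $\Gamma=R/(J(q),\ell)$ and $A'=\Gamma/(h_1^a)$.

The socle degree of $A'$ is $t'=\sigma+ae_1-1$, and that of $A$ is $t=t'+be_2-1$. We must show that
\[
 [A'/(h_2^b)]_j=0\qquad\text{for } j=\lfloor t/2\rfloor+1 .
\]
Let $w=h_2^b$ if $t$ is odd, and $w=x_0h_2^b$ if $t$ is even. In both cases $j=t'-i$, where
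\[
 i=\frac{t'-\deg w}{2}=\left\lfloor\frac{\sigma-1-\delta}{2}\right\rfloor .
\]
If $i<0$, then $[A']_j=0$ and we are done. Otherwise $0\le\delta<\sigma$, and it suffices to prove that $\times w\colon[A']_i\to[A']_{t'-i}$ is bijective.

The pairs $(a,b)$ with $0\le\delta<\sigma$ lie in finitely many progressions
\[
 (a,b)=(a_0,b_0)+N(e_2,e_1),\qquad N\ge0 .
\]
On each progression the integer $i$ is constant, and $i<ae_1$ for large $N$. In $\cO$ we have $w/h_1^a=uv^N$, where $u=h_2^{b_0}/h_1^{a_0}$. By Lemmas~\ref{lem:subst} and~\ref{lem:trunc}, the hypotheses of Proposition~\ref{pro:main} hold for $V=V_i$. Lemma~\ref{lem:form} now gives the bijection for all large $N$.
\end{proof}

\section{Conclusions}\label{sec:conc}

Lemmas~\ref{lem:subst} and~\ref{lem:nc}, together with Proposition~\ref{pro:one}, give our theorem on the strong Lefschetz property. We return to an arbitrary field $K$ of characteristic zero.

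\begin{theorem}\label{thm:strong}
Let $I\subset K[x_0,\ldots,x_n]$ be an ideal of one of the following kinds.
\begin{enumerate}
 \item $I=(q_1^{a_1},\ldots,q_n^{a_n})$, where $q_1,\ldots,q_n$ are transversal and the exponents are arbitrary.
 \item $I=J(q)$, where $K[y_1,\ldots,y_n]/J$ is a Lefschetz product and $q_1,\ldots,q_n$ are transversal and adapted to it.
 \item $I=(f_1,\ldots,f_n)$, where $f_1,\ldots,f_n$ have normal crossings.
\end{enumerate}
Let $g$ and $h$ be forms that vanish at no point of the scheme defined by $I$, with $\deg h\ge1$. Then $R/(I,gh^N)$ has the strong Lefschetz property for all but finitely many $N$.
\end{theorem}

Case (1) is contained in each of the other two. Case (2) is a counterpart of the free extension theorem of~\cite{HW} in which the base is generated in higher degrees. Its output is again a complete intersection with the strong Lefschetz property, so it can be applied repeatedly.

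Proposition~\ref{pro:two} gives the theorem on the weak Lefschetz property.

\begin{theorem}\label{thm:weak}
Let $n\ge2$, and let $q_0,\ldots,q_n$ be a homogeneous regular sequence in $K[x_0,\ldots,x_n]$ such that $q_1,\ldots,q_{n-1}$ define a geometrically integral curve. Then, for all positive $a_1,\ldots,a_{n-1}$, there is an $N$ such that
\[
 R/(q_0^{a_0},q_1^{a_1},\ldots,q_n^{a_n})
\]
has the weak Lefschetz property whenever $a_0\ge N$ and $a_n\ge N$. The same holds with $(q_1^{a_1},\ldots,q_{n-1}^{a_{n-1}})$ replaced by $J(q)$, for any Lefschetz product to which $q_1,\ldots,q_{n-1}$ are adapted.
\end{theorem}

In the equigenerated case, no hypothesis on the complete intersection is needed.

\begin{corollary}
Let $n\ge2$, let $I\subset R$ be any artinian complete intersection generated in a single degree $d$, and let $q_0,\ldots,q_n$ be a general basis of $[I]_d$. Then $R/(q_0^{a_0},\ldots,q_n^{a_n})$ has the strong Lefschetz property if one exponent is sufficiently large in terms of the others. It has the weak Lefschetz property if two exponents are sufficiently large in terms of the others.
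\end{corollary}

\begin{proof}
The forms in $[I]_d$ define a finite morphism $\PP^n\to\PP^n$. By Bertini's theorems, the preimage of a general point is reduced, and the preimage of a general line is a geometrically integral curve. So any $n$ of the $q_i$ are transversal, and any $n-1$ of them define such a curve. Apply Theorems~\ref{thm:strong} and~\ref{thm:weak}.
\end{proof}

\begin{remark}
Let $e_1,\ldots,e_{n+1}$ be the elementary symmetric polynomials in $x_0,\ldots,x_n$. At a common zero of $e_1,\ldots,e_n$, the coordinates are the distinct roots of a polynomial $z^{n+1}-c$ with $c\ne0$. The Jacobian of $e_1,\ldots,e_{n+1}$ is the Vandermonde determinant, so $e_1,\ldots,e_n$ are transversal. Hence $R/(e_1^{a_1},\ldots,e_n^{a_n},e_{n+1}^N)$ has the strong Lefschetz property for all $a_1,\ldots,a_n$ and all large $N$.
\end{remark}

Theorem~\ref{thm:strong} has no literal analogue in characteristic $p$. Take $q_i=x_i$ and $h=x_0$, with some $a_i\ge2$. If $N$ is a large power of $p$, then $\ell^N=0$ for every linear form $\ell$, although the socle degree is at least $N$; compare \cite[Theorem~3.6]{Co}.

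Transversality, on the other hand, cannot be dropped from Theorem~\ref{thm:strong}(1) without settling the whole conjecture.

\begin{proposition}\label{pro:converse}
Let $B=K[x_1,\ldots,x_n]/(q_1,\ldots,q_n)$ be any artinian complete intersection, of socle degree $\sigma$. If $R/(q_1,\ldots,q_n,x_0^N)$ has the strong Lefschetz property for some $N\ge\sigma$, then so does $B$.
\end{proposition}

\begin{proof}
By openness, there is a strong Lefschetz element of the form $x_0+\tau$ with $\tau\in[B]_1$. Here $\cO=B$ and $V_i=[B]_{\le i}$. By Lemma~\ref{lem:form} and~\eqref{eq:perp}, for each $i<\sigma/2$ there is a $k$ such that
\[
 (1+\tau)^k[B]_{\le i}\cap[B]_{\le\sigma-1-i}=0 .
\]

Decompose $B$ into graded cyclic $K[\tau]$-modules. Suppose that one of them occupies the degrees from $a$ to $b$, with $a+b<\sigma$. It is stable under the unit $1+\tau$ and lies in $[B]_{\le\sigma-1-a}$. Its generator then violates the displayed condition for $i=a$. So $a+b\ge\sigma$ for every summand.

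The Hilbert function of $B$ is symmetric, so the average of $a+b$, weighted by dimension, is $\sigma$. Hence $a+b=\sigma$ for every summand, and $\tau$ is a strong Lefschetz element.
\end{proof}

Our argument compares exponentials in $N$ while the finite scheme stays fixed. It says nothing when all the exponents grow together. That is the natural next case.

\begin{question}
Let $q_0,\ldots,q_n$ be a regular sequence in which any $n$ of the forms are transversal. Does $R/(q_0^N,\ldots,q_n^N)$ have the strong Lefschetz property for all sufficiently large $N$?
\end{question}

\end{document}
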